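\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\iu}{\mathrm i}
\newcommand{\ga}{\gamma}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The generalized Lam\'e equation and the Gaudin model]
{On the spectrum of the generalized Lam\'e equation and of the Gaudin model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the \emph{generalized Lam\'e equation}
$$Q(z)S''(z)+P(z)S'(z)+V(z)S(z)=0,$$
where $Q$ has $r+2$ distinct complex roots, $\deg P\le r+1$ and $\deg V\le r$. By a theorem going back to Heine, $\binom{n+r}{r}$ choices of $V$ admit a polynomial solution of degree $n$. We prove that for every $r$ and every such $Q$ these $V$, suitably normalized, have a limiting distribution as $n\to\infty$. The limit is Lebesgue measure in the lengths of the closed trajectories of a quadratic differential. We allow $P$ to grow with $n$, and deduce a Weyl law for the $\mathfrak{sl}_2$ Gaudin model with arbitrary complex marked points. The starting point is a multidimensional form of the band matrix method which Shapiro and Tater used for $r=1$.
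\end{abstract}

\maketitle

\section{Introduction and Main Results}

Fix $r\ge1$ and distinct complex numbers $a_0=0,a_1,\dots,a_{r+1}$. We study the equation
\begin{equation}\label{eq:Lame}
QS''+PS'+VS=0,\qquad Q=\prod_i(z-a_i),\qquad \frac PQ=\sum_i\frac{\rho_i}{z-a_i},
\end{equation}
where $\rho_i\in\bC$ and $\deg V\le r$. If it has a polynomial solution of degree $n$, then $V$ is called a \emph{Van Vleck polynomial} of level $n$. Put $\sigma=\sum\rho_i$ and $N=\binom{n+r}{r}$. The basic facts are due to Heine \cite{He}, in the form given by Shapiro \cite{Sh}, and to Stieltjes \cite{St}.

\begin{theoremA}
If $n+j-1+\sigma\ne0$ for $0\le j<n$ (the \emph{non-resonant} case), there are $N$ Van Vleck polynomials of level $n$, counted with multiplicity. If all $a_i$ are real and all $\rho_i>0$, they are distinct, and the corresponding $S$ have simple roots different from the $a_i$.
\end{theoremA}

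Comparing leading terms in \eqref{eq:Lame}, we can write
\begin{equation}\label{eq:v}
-\frac VQ=n^2\sum_i\frac{v_i}{z-a_i},\qquad \sum_i v_i=0,\qquad \sum_i a_iv_i=\frac{n-1+\sigma}{n}.
\end{equation}
The numbers $x_j=\sum_{i\le j}a_iv_i$, $1\le j\le r$, are affine coordinates on the space of such $V$. We obtain $N$ \emph{Van Vleck points} $x^{(1)},\dots,x^{(N)}\in\bC^r$ and the probability measure
$$\mu_n=\frac1N\sum_{k=1}^N\delta_{x^{(k)}}.$$
The problem is to decide whether $\mu_n$ converges, and to find the limit.

For real $a_i$ and positive $\rho_i$ the asymptotic theory was developed in \cite{BoT,MS,BS}. For complex roots and $r=1$, Shapiro and Tater \cite{ST} realized the Van Vleck points as the eigenvalues of a tridiagonal matrix with slowly varying entries. By freezing the entries, as in \cite{KvA}, they found the logarithmic potential of the limit outside an ellipse. That case was completed in \cite{STT}; see also \cite{MR1,MR2}.

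For arbitrary $r$, Mart\'inez-Finkelshtein and Rakhmanov \cite{MR1,MR2} showed that limits of Van Vleck polynomials define quadratic differentials with closed trajectories. They described families of these differentials and derived WKB asymptotics. Related results for operators of higher order are in \cite{HS}. These works locate the possible limit points, but do not determine how many of the $N$ points approach degenerate differentials. As far as we know, the convergence of $\mu_n$ for complex roots has remained open for every $r\ge2$.

The same difficulty arises in the Gaudin model \cite{Ga}. Its commuting Hamiltonians
$$G_i=\sum_{j\ne i}\frac{e_if_j+f_ie_j+\frac12h_ih_j}{a_i-a_j}$$
act on a tensor product of $r+2$ modules over $\mathfrak{sl}_2$. For real $a_i$ and finite-dimensional modules they are self-adjoint, so traces of monomials determine the limit of the joint spectrum. For complex $a_i$ they need not be normal, and this argument fails.

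We solve both problems. Call a sequence of equations \eqref{eq:Lame} with $n\to\infty$ \emph{admissible} if the roots of $Q$ tend to distinct limits, again denoted by $a_i$, and
$$\rho_i/n\to\theta_i\in\bR,\qquad \im\rho_i=O(1),\qquad \Theta:=\sum\theta_i\notin[-2,-1].$$
The last condition excludes resonances for large $n$. A fixed equation gives an admissible sequence with all $\theta_i=0$.

\subsection{Constructing the measure}
For $x\in\bC^r$ put
$$R_x(z)=\frac14\Big(\sum_i\frac{\theta_i}{z-a_i}\Big)^2+\sum_i\frac{v_i}{z-a_i},$$
where the $v_i$ are determined by $x$ and by $\sum v_i=0$, $\sum a_iv_i=1+\Theta$. A \emph{trajectory} is a maximal curve, avoiding zeros and poles, along which $\sqrt{R_x}\,dz$ is purely imaginary.

Call $x$ \emph{regular} if the polynomial $Q^2R_x$ has simple roots and there are closed trajectories $\ga_1,\dots,\ga_r$ which cut $\bC\setminus\{a_0,\dots,a_{r+1}\}$ into $r+1$ pairs of pants, that is, triply connected domains. Orient $\ga_j$ counterclockwise. Its \emph{length} is
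\begin{equation}\label{eq:ell}
\ell_j=\frac1{2\pi\iu}\oint_{\ga_j}\sqrt{R_x}\,dz,
\end{equation}
with the branch that makes $\ell_j>0$. We assign the length $|\theta_i|/2$ to $a_i$ and $|1+\Theta/2|$ to $\infty$. Lemma~\ref{lm:sheet} below shows that the regular points form a countable union of real $r$-dimensional manifolds, called \emph{sheets}, on which $\ell_1,\dots,\ell_r$ are coordinates. So they carry a natural measure $|d\ell|=|d\ell_1\cdots d\ell_r|$.

Each pair of pants has an outer boundary $\ga$, which is a curve or $\infty$, and two inner boundaries $\ga',\ga''$, which are curves or points $a_i$. Put $s(a_i)=\theta_i/2$ and $s(\infty)=1+\Theta/2$. Let $\kappa(x)$ be the number of choices of signs $s(\ga_j)=\pm\ell_j$ such that
\begin{equation}\label{eq:pants}
s(\ga)>s(\ga')+s(\ga'')\quad\text{in every pair of pants.}
\end{equation}
Define a measure on the set of regular points by
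$$\mu=r!\,\kappa\,|d\ell|.$$

\begin{theorem}\label{th:main}
For every admissible sequence, $\mu$ is a probability measure and $\mu_n\to\mu$ weakly.
\end{theorem}

If all $\theta_i=0$, then $R_x=\widetilde V/Q$ with $\widetilde V$ monic of degree $r$, and \eqref{eq:pants} forces all signs to be positive. This gives the answer in the classical setting.

\begin{corollary}
For fixed $P$ and $Q$, the Van Vleck polynomials of level $n$, made monic, have a limiting distribution which is independent of $P$. It equals $r!\,|d\ell|$ on the set of regular $\widetilde V$ such that, in each pair of pants, the outer length exceeds the sum of the inner ones. In particular, the roots of all these polynomials, taken together, have a limiting distribution.
\end{corollary}

Let $W(m)$ be the irreducible $\mathfrak{sl}_2$-module with highest weight $m$.

\begin{theorem}\label{th:Gaudin}
Let $m_i$ be positive integers with $m_i/n\to-\theta_i>0$, where $\Theta<-2$. Give mass $n^{-r}$ to each joint eigenvalue, counted with multiplicity, of the operators $G_i/n^2$ on the singular vectors of weight $\sum m_i-2n$ in $\bigotimes W(m_i)$. These measures converge to the image of $\chi\,|d\ell|$ under $x\mapsto(\operatorname{Res}_{a_i}R_x)_i$. Here $\chi(x)=1$ if the three lengths of every pair of pants satisfy the triangle inequalities, and $\chi(x)=0$ otherwise.
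\end{theorem}

Following the idea of \cite{ST}, we first realize the Van Vleck points as the joint spectrum of band matrices with slowly varying entries. Freezing the entries gives the next statement, which together with Theorem~\ref{th:main} extends the balayage theorem of \cite{ST} to several variables.

Let $(\tau_1,\dots,\tau_{r+1})$ be uniformly distributed on the simplex $\tau_i\ge0$, $\sum\tau_i=1$. Independently, let $(y_1,\dots,y_{r+1})$ be uniformly distributed on the unit torus. Put $\xi_i=\tau_i/y_i$ for $i\ge1$, $\xi_0=0$, $y_0=-\sum_{i\ge1}y_i$, and
$$\hat v_i=-\sum_{j\ne i}\frac{y_iy_j(\xi_i-\xi_j)^2+(\theta_iy_j-\theta_jy_i)(\xi_i-\xi_j)}{a_i-a_j},\qquad \hat x_j=\sum_{i\le j}a_i\hat v_i.$$
Denote the distribution of $\hat x$ by $\mathcal M$.

\begin{proposition}\label{pr:frozen}
For an admissible sequence the Van Vleck points stay in a bounded set, and $\int f\,d\mu_n\to\int f\,d\mathcal M$ for every polynomial $f\in\bC[x_1,\dots,x_r]$.
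\end{proposition}

Holomorphic moments do not determine a measure, so we also estimate the multivariate discriminant of the same matrices. Its logarithm is plurisubharmonic in the $a_i$. For almost every $Q$, this prevents mass from escaping to degenerate differentials. A capacity estimate then covers every $Q$.

\section{Band matrices and proof of Proposition~\ref{pr:frozen}}

Let $\mathcal H_n$ be the degree $n$ part of $\bC[y_0,\dots,y_{r+1}]/(y_0+\dots+y_{r+1})$. It has dimension $N$. The operators
$$L_{ij}=-y_iy_j(\pa_i-\pa_j)^2-(\rho_iy_j-\rho_jy_i)(\pa_i-\pa_j)$$
commute with multiplication by $y_0+\dots+y_{r+1}$, so they act on $\mathcal H_n$. Put
$$H_i=\sum_{j\ne i}\frac{L_{ij}}{a_i-a_j},\qquad X_j=\frac1{n^2}\sum_{i\le j}a_iH_i .$$
The following form of the Bethe ansatz is known, cf.\ \cite{Ga,Sk}. We prove it in order to fix the multiplicities.

\begin{lemma}\label{lm:Bethe}
The $H_i$ commute. In the non-resonant case their joint spectrum, with multiplicities, consists of the vectors $n^2v$ attached by \eqref{eq:v} to the Van Vleck polynomials.
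\end{lemma}

\begin{proof}
First let the $a_i$ be real and $\rho_i>0$. Let $w_1,\dots,w_n$ be the roots of a polynomial solution $S$. Put $\lambda_k=\sum_iy_i/(w_k-a_i)$ and $F=\prod\lambda_k$, which is non-zero in $\mathcal H_n$. Partial fractions give
$$\frac{H_iF}{F}=\sum_k\frac{\rho_i}{a_i-w_k}+\sum_k\frac{y_i}{(w_k-a_i)\lambda_k}\Big(\sum_{m\ne k}\frac2{w_k-w_m}+\sum_j\frac{\rho_j}{w_k-a_j}\Big).$$
The bracket vanishes by \eqref{eq:Lame} at $z=w_k$. The first sum is $\rho_iS'(a_i)/S(a_i)=n^2v_i$. By Theorem~A we get $N$ joint eigenvectors with distinct eigenvalues, which proves the lemma for these parameters. Commutativity extends to all $(a,\rho)$ by analytic continuation.

In general, the coefficients of $1,z,\dots,z^{n+r-1}$ in \eqref{eq:Lame} give $n+r$ equations of bidegree $(1,1)$ in $(x,S)\in\mathbb P^r\times\mathbb P^n$. There is no solution with $x$ at infinity, since a product of non-zero polynomials is non-zero. Non-resonance forces $\deg S=n$, so $x$ determines $S$. The solution set therefore projects injectively onto a compact algebraic subset of $\bC^r$, and is finite. B\'ezout's theorem gives $N$ solutions, and defines the multiplicities of Theorem~A.

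These solutions form a finite branched covering of the connected set of non-resonant parameters. Thus their power sums $\sum(n^2v)^\alpha$ are holomorphic in $(a,\rho)$. They equal $\tr H^\alpha$ for the real parameters above, and hence everywhere.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:frozen}]
Use the basis $y^k=y_1^{k_1}\cdots y_{r+1}^{k_{r+1}}$, $|k|=n$. In it, $\pa_0=0$ and $y_0=-\sum_{i\ge1}y_i$. Then $X_jy^k=\sum_ec_{j,e}\,y^{k+e}$, where $e$ runs over a fixed finite set and $c_{j,e}$ is a polynomial in $k/n$, $\rho/n$ and $1/n$. So the $X_j$ have bounded $\ell^1$ operator norms, locally uniformly in $a$. This bounds the Van Vleck points.

Up to $o(1)$, $c_{j,e}$ is the coefficient of $y^e$ in $\hat x_j$ at $\tau=k/n$. A diagonal entry of $X^\alpha$ involves only indices at bounded distance from $k$. It therefore equals the constant term in $y$ of $\hat x^\alpha$ at $\tau=k/n$, with a uniform error $o(1)$. Averaging over $k$ gives $\int x^\alpha d\mu_n=N^{-1}\tr X^\alpha\to\int x^\alpha d\mathcal M$.
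\end{proof}

Consider the $N\times N$ determinants
$$\mathcal D_n(a)=\det\big(\tr X^{\alpha+\beta}\big)_{|\alpha|,|\beta|\le n}=\Big(\det\big((x^{(k)})^\alpha\big)_{k\le N,\ |\alpha|\le n}\Big)^2 .$$

\begin{lemma}\label{lm:disc}
Let $\rho_i=n\theta_i+\iu$. For almost every $a$ there are a constant $C$ and a sequence $n\to\infty$ along which $|\mathcal D_n(a)|\ge\exp(-Cn^{r+1})$.
\end{lemma}

\begin{proof}
We let the roots collide at different rates, as in \cite{RV}. Take $a_i=\epsilon^{\,r+1-i}$ for $i\ge1$. Then
$$n^2X_j=\sum_{i<i'\le j}L_{ii'}+\sum_{i\le j<i'}\frac{a_i}{a_i-a_{i'}}L_{ii'}$$
is holomorphic for $|\epsilon|<1$, and the second sum vanishes at $\epsilon=0$. The first sum equals
$$E_j(E_j-1+\sigma_j)-Y_j\sum_{i\le j}(y_i\pa_i^2+\rho_i\pa_i),$$
where $E_j=\sum_{i\le j}y_i\pa_i$, $Y_j=\sum_{i\le j}y_i$ and $\sigma_j=\sum_{i\le j}\rho_i$. It commutes with multiplication by $Y_j,\dots,Y_r$.

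Hence it sends $Y_0^{d_0}\cdots Y_r^{d_r}$ to $k_j(k_j-1+\sigma_j)$ times itself, where $k_j=d_0+\dots+d_{j-1}$, plus monomials with the same $d_{j+1},\dots,d_r$ and larger $d_j$. So at $\epsilon=0$ the $X_j$ are simultaneously triangular. Their joint spectrum is
$$\big(\lambda_1(k_1),\dots,\lambda_r(k_r)\big),\quad 0\le k_1\le\dots\le k_r\le n,\qquad \lambda_j(k)=\frac{k(k-1+\sigma_j)}{n^2}.$$

Let $A(j,m)$ be the modulus of the determinant formed by the monomials of degree $\le m$ in $x_1,\dots,x_j$ and the points $(\lambda_1(k_1),\dots,\lambda_j(k_j))$ with $0\le k_1\le\dots\le k_j\le m$. Replace each monomial $x_jx^\alpha$ by $(x_j-\lambda_j(m))x^\alpha$. The matrix becomes block triangular, and
$$A(j,m)=A(j-1,m)\,A(j,m-1)\prod_{k=0}^{m-1}\Big(\frac{m-k}{n}\cdot\frac{|m+k-1+\sigma_j|}{n}\Big)^{\binom{k+j-1}{j-1}},$$
with $A(0,m)=A(j,0)=1$. We have $\im\sigma_j\ge1$, and
$$\sum_{k\ge1}\log^+\frac nk=O(n),\qquad \sup_{c\in\bR}\sum_{k\in\bZ}\log^+\frac n{|k+c+\iu|}=O(n).$$
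So for $m\le n$ the product is at least $\exp(-Cn^j)$. Induction on $j$ gives $A(j,m)\ge\exp(-C_jn^{j+1})$. By the maximum principle, $|\mathcal D_n|\ge\exp(-2C_rn^{r+1})$ somewhere on $|\epsilon|=1/2$.

The functions $n^{-r-1}\log|\mathcal D_n(a)|$ are plurisubharmonic on the connected space of configurations $a$. They are locally uniformly bounded above, since the Van Vleck points are bounded. Their maxima on a fixed compact set are bounded below. By \cite[Theorem 4.1.9]{Ho}, a subsequence converges in $L^1_{loc}$. A further subsequence has a finite limit almost everywhere.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}

Call a subset of $\bC^r$ \emph{thin} if it lies in a countable union of locally closed complex submanifolds of dimension $<r$. Proper algebraic subsets are thin. So are real analytic submanifolds of real dimension $<r$: complexify a parametrization and stratify by rank.

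\subsection{Periods and limit points}
The polynomial $Q^2R_x$ has degree $2r+2$. Let $\mathcal O$ be the set of $x$ for which its roots are simple. The complement of $\mathcal O$ is algebraic. It is proper, as one sees by adding $c/Q$ to $R_x$ for generic $c$.

For $x\in\mathcal O$, the differential $R_x\,dz^2$ has a simple pole at $a_i$ if $\theta_i=0$. At the other $a_i$ and at $\infty$ it has double poles surrounded by closed trajectories. The curve $\Sigma_x\colon w^2=Q^2R_x$ has genus $r$. The derivatives of $\sqrt{R_x}\,dz$ with respect to $x$ span the space of holomorphic differentials $p(z)\,dz/w$, $\deg p<r$. We use two consequences of this description.

\smallskip
(a) Let $c_1,\dots,c_k$ be integral cycles which avoid the poles of $\sqrt{R_x}\,dz$ and are independent in $H_1(\Sigma_x,\bR)$. Then the equations $\re\oint_{c_i}\sqrt{R_x}\,dz=0$ locally define a real analytic manifold of dimension $2r-k$. Indeed, taking real parts of periods identifies the holomorphic differentials with $H^1(\Sigma_x,\bR)$. Using a countable base of balls in $\mathcal O$, we obtain only countably many such manifolds.

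(b) Suppose a domain is bounded by $b$ closed trajectories and contains $s$ simple poles and no double pole. By the Poincar\'e--Hopf formula it contains $2(b-2)+s$ zeros, and so $2(b+s-2)$ branch points. If this number is positive, the preimage of the domain in $\Sigma_x$ has genus $b+s-3$.

\begin{lemma}\label{lm:sheet}
Let $x^0$ be regular, and define $\ell_j(x)$ near $x^0$ by \eqref{eq:ell} with the curves kept fixed. Then the $\ell_j$ are holomorphic coordinates in a neighborhood $U$ of $x^0$. All points of the sheet $\{x\in U:\ell(x)\in\bR^r\}$ are regular, with lengths $\ell_j(x)$. Countably many sheets cover the regular points, and the measures $|d\ell|$ agree on their intersections.
\end{lemma}

\begin{proof}
By (b), the lifts of the $\ga_j$ cut $\Sigma_{x^0}$ into planar surfaces. A holomorphic differential $\eta$ with zero periods on these lifts has a primitive on each piece. Stokes' formula then gives $\int\eta\wedge\bar\eta=0$, so $\eta=0$. Thus $d\ell$ is invertible.

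The function $\exp\big(\ell_j^{-1}\int\sqrt{R}\,dz\big)$, with base point on $\ga_j$, is single-valued near $\ga_j$. For $R=R_{x^0}$ it maps a neighborhood of $\ga_j$ conformally onto a neighborhood of the unit circle. This persists for every holomorphic $R$ sufficiently close to $R_{x^0}$ near $\ga_j$, with $\ell_j$ computed from $R$. The preimage $z_j(t)$ of $e^{\iu t}$ is then a Jordan curve, close to $\ga_j$ together with its derivatives, and
\begin{equation}\label{eq:curve}
\sqrt{R(z_j(t))}\,z_j'(t)=\iu\ell_j .
\end{equation}
When $\ell_j$ is real, this curve is a closed trajectory.

Each sheet is locally an open subset of one of the manifolds in (a) with $k=r$. This gives countability. Finally, at a regular point any closed trajectory which is not homotopic to a puncture is homotopic to some $\ga_j$. By (b), the annulus between the two contains no zero, so they have equal lengths. Hence the lengths are determined by $x$ up to order.
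\end{proof}

The first half of the next proof follows \cite{MR1}.

\begin{lemma}\label{lm:limit}
For an admissible sequence, the non-regular limits of Van Vleck points form a thin set.
\end{lemma}

\begin{proof}
Let $x\in\mathcal O$ be a limit of Van Vleck points, with polynomial solutions $S_n$. Along a subsequence, their root-counting measures converge on the Riemann sphere to a measure $\tau$. Then $C_n=S_n'/(nS_n)$ tends to $\int d\tau(w)/(z-w)$ in $L^1_{loc}$. Also $C_n'/n\to0$ locally in measure, because the integral of $|C_n'/n|^{2/3}$ over a disc is $O(n^{-1/3})$. Pass to the limit in
$$C_n^2+\frac{C_n'}n+\frac P{nQ}C_n=\sum_i\frac{v_i}{z-a_i}.$$
We find that
$$u(z)=\int\log\frac{|z-w|}{1+|w|}\,d\tau(w)+\frac12\sum_i\theta_i\log|z-a_i|$$
satisfies $(2\pa u/\pa z)^2=R_x$ almost everywhere. It is subharmonic away from the $a_i$ and has a locally integrable gradient.

In a small rectangle with coordinate $\xi+\iu\eta=\int\sqrt{R_x}\,dz$ we get $u_\eta=0$ and $u_\xi=\pm1$ almost everywhere. So $u$ is a convex function of $\xi$ which takes each value at most twice. Thus $u$ is constant on trajectories, and a trajectory meets the rectangle in at most two segments. In particular, no trajectory is recurrent.

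By the structure theorem for trajectories \cite[\S\S9--11]{Str}, those issuing from zeros and simple poles now form a finite graph $\Gamma$. Its complement consists of annuli and punctured discs filled by closed trajectories. Cut along one closed trajectory in each of them. Each remaining piece other than a punctured disc retracts to a component of $\Gamma$, and has $b+s\ge3$ by (b). If equality holds for all pieces, then $x$ is regular.

Otherwise some piece lifts to a surface of positive genus. Let $I\subset H_1(\Sigma_x,\bR)$ be the isotropic subspace spanned by the lifts of the cuts. Its annihilator $I^\perp$ under the intersection form is spanned by cycles avoiding these lifts, hence by cycles lying over $\Gamma$. It contains two cycles with non-zero intersection number, so $\dim I^\perp\ge r+1$. Periods of cycles over $\Gamma$ are purely imaginary. By (a), $x$ lies on one of countably many real analytic manifolds of dimension $r-1$.
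\end{proof}

\subsection{Counting near a regular point}

\begin{lemma}\label{lm:count}
Let $\nu$ be a limit of the measures $\mu_n$ along an admissible sequence. Then the restriction of $\nu$ to the set of regular points equals $\mu$.
\end{lemma}

\begin{proof}
It suffices to show that, in a small neighborhood $U$ of a regular point $x^0$, the measure $\nu$ equals $r!\,\kappa\,|d\ell|$ on the sheet through $x^0$.

\smallskip
\emph{Step 1: trace conditions.} The substitution $\psi=S\prod(z-a_i)^{\rho_i/2}$ turns \eqref{eq:Lame} into $\psi''=n^2R^{(n)}_x\psi$, where $R^{(n)}_x\to R_x$ locally uniformly away from the poles. Put
$$\omega_j=\frac n{2\pi\iu}\oint_{\ga_j}\sqrt{R_x^{(n)}}\,dz.$$
After shrinking $U$, we have $\omega/n\to\ell$ uniformly, and $\omega$ is a coordinate system on $U$ for large $n$. Construct the curves \eqref{eq:curve} from $R_x^{(n)}$. Then $\phi=(z_j')^{-1/2}\psi(z_j)$ satisfies Hill's equation
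$$\phi''+\big(\omega_j^2+\tfrac12\{z_j,t\}\big)\phi=0,$$
where the Schwarzian derivative $\{z_j,t\}$ is $2\pi$-periodic and uniformly bounded. Let $D_j(x)$ be the trace of its monodromy. It is minus the trace of the monodromy of $\psi$ along $\ga_j$, so it is holomorphic in $x$. The usual Volterra iteration \cite[Ch.~1]{PT} gives
\begin{equation}\label{eq:Hill}
D_j=2\cos2\pi\omega_j+O\big(n^{-1}e^{2\pi|\im\omega_j|}\big)\quad\text{uniformly in }U.
\end{equation}

Write $\sigma(\ga)$ for the sum of the $\rho_i$ with $a_i$ inside $\ga$, and put $b_j=(\sigma(\ga_j)-1)/2$. The multipliers of $S$ along $\ga_j$ are those of $\phi$ times $e^{-2\pi\iu b_j}$. So there is a single-valued solution near each $\ga_j$ exactly when
\begin{equation}\label{eq:trace}
D_j(x)=2\cos2\pi b_j,\qquad j=1,\dots,r.
\end{equation}
Every Van Vleck point in $U$ satisfies \eqref{eq:trace}. Since $\im b_j$ is bounded, \eqref{eq:Hill} shows that at any solution of \eqref{eq:trace}
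\begin{equation}\label{eq:near}
\operatorname{dist}\big(\omega_j,\pm(b_j+\bZ)\big)=O(n^{-1/2}).
\end{equation}

\smallskip
\emph{Step 2: the case $\im\rho_i\ge1$ for all $i$.} Now the zeros of $\cos2\pi\omega_j-\cos2\pi b_j$ are simple and uniformly separated. Take signs $\varepsilon_j$ and integers $k_j$ such that the polydisc of radius $1/4$ about $\big(\varepsilon_j(k_j+b_j)\big)_j$ lies in $\omega(U)$. By Rouch\'e's theorem in several variables it contains exactly one solution of \eqref{eq:trace}. We determine when this solution is a Van Vleck point.

Define the \emph{index} of a solution $f$ of \eqref{eq:Lame} along a curve as $\frac1{2\pi\iu}\oint f'/f\,dz$. In the basis with initial data $(1,\pm\iu\omega_j)$, the monodromy of Hill's equation is $\operatorname{diag}(e^{2\pi\iu\omega_j},e^{-2\pi\iu\omega_j})+O(1/n)$. The diagonal entries are separated, so the Floquet solutions are $e^{\pm\iu\omega_jt}(1+O(1/n))$ on $[0,2\pi]$. The corresponding solutions of \eqref{eq:Lame} have indices $\pm\omega_j-b_j+O(1/n)$ along $z_j$. Their multipliers are exactly $1$ and $e^{-2\pi\iu\sigma(\ga_j)}$.

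Consequently, along $\ga=z_j$ there are two eigenvectors of the monodromy,
\begin{equation}\label{eq:index}
f_\ga\ \text{of index }k(\ga),\qquad g_\ga\ \text{of index }1-\sigma(\ga)-k(\ga),
\end{equation}
where $k(\ga)=k_j$. The Frobenius solutions give \eqref{eq:index} for a small circle about $a_i$, with $k=0$, and for a large circle, with $k=n$.

Consider a pair of pants bounded by three of these curves, with outer curve $\ga$, and put
$$d=k(\ga)-k(\ga')-k(\ga'').$$
With suitable base paths the monodromy operators satisfy $T_\ga=T_{\ga'}T_{\ga''}$. Therefore
$$(T_{\ga''}-1)f_\ga=(T_{\ga'}^{-1}-1)f_\ga .$$
If this vector is zero, then $f_\ga$ is single-valued in the pair of pants and proportional to $f_{\ga'}$ and $f_{\ga''}$. It has $d$ zeros there, so $d\ge0$.

If the vector is a non-zero solution $g$, then $g$ is proportional to both $g_{\ga'}$ and $g_{\ga''}$, and hence to $g_\ga$. The function $g'/g$ is single-valued, and by \eqref{eq:index} the number of zeros of $g$ in the pair of pants is $-1-d$. So $d<0$.

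Thus the first alternative holds exactly when $d\ge0$. Suppose $d\ge0$ in every pair of pants. The pants are glued along a tree, so the $f_\ga$ combine into one single-valued solution. It is holomorphic at each $a_i$ and grows like $z^n$, so it is a polynomial of degree $n$. Conversely, a polynomial solution is proportional to every $f_\ga$, and gives $d\ge0$ throughout.

Each of these Van Vleck points has multiplicity one. Indeed, for fixed $n$ the solution of \eqref{eq:trace} in its polydisc stays unique under small changes of $(a,\rho)$. For generic $(a,\rho)$ the Van Vleck points are distinct, by Theorem~A and analyticity.

Finally, with $s(\ga_j)=\varepsilon_j\ell_j$ we have $d/n=s(\ga)-s(\ga')-s(\ga'')+o(1)$. For each choice of signs we are counting points of a lattice of mesh $1/n$ in the polyhedron \eqref{eq:pants}. Since $N\sim n^r/r!$, the assertion follows.

\smallskip
\emph{Step 3: arbitrary exponents.} Replace $\rho_i$ by $\rho_i+\iu t$, $0\le t\le t_0$, where the constant $t_0$ is so large that Step 2 applies at $t=t_0$. There is no resonance, so the Van Vleck points move along continuous paths. Step 1 holds uniformly in $t$, and $\re b_j$ is independent of $t$. By \eqref{eq:near}, while a path stays in $U$ its coordinate $\omega$ changes by $O(1)$, so $x$ changes by $o(1)$. The limits in $U$ for $t=0$ and $t=t_0$ are therefore the same.
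\end{proof}

By Proposition~\ref{pr:frozen} and Lemma~\ref{lm:count}, every limit $\nu$ is a probability measure with $\nu\ge\mu$. It remains to prove that $\mu$ has mass one. By Lemmas~\ref{lm:limit} and~\ref{lm:count}, it is enough to find, for the given $a$ and $\theta$, \emph{one} admissible sequence whose limit vanishes on thin sets.

\subsection{Special case}
Suppose that $a$ satisfies the conclusion of Lemma~\ref{lm:disc}. Let $\nu$ be a limit of $\mu_n$ along the sequence given there. We show that $\nu$ vanishes on thin sets, using a determinant estimate in the spirit of \cite{BP}.

Assume the contrary. Then there are holomorphic coordinates $t$, mapping a bounded open set onto the unit polydisc, such that
$$\nu\{|t_i|<e^{-2}\text{ for }i<r,\ t_r=0\}>0 .$$
So there is $c>0$ with the following property. For every $\Lambda\ge1$ and all large $n$ in the sequence, at least $p=\lfloor cn^r\rfloor$ Van Vleck points satisfy $|t_i|<e^{-2}$ for $i<r$ and $|t_r|<e^{-2\Lambda}$.

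Put $\|\beta\|=\beta_1+\dots+\beta_{r-1}+\Lambda\beta_r$. For $|\alpha|\le n$, the Taylor coefficients of $x^\alpha$ in $t$ are bounded by $C^n$. By the Cauchy--Binet formula, each $p\times p$ minor of $\big((x^{(k)})^\alpha\big)$ formed with $p$ such points has modulus at most
$$(p!)^2C^{np}\sum_{\mathcal B}\exp\Big(-2\sum_{\beta\in\mathcal B}\|\beta\|\Big),$$
where $\mathcal B$ runs over the sets of $p$ distinct multi-indices.

For $T\ge\Lambda$, at most $(2T)^r/\Lambda$ multi-indices have $\|\beta\|\le T$. Take $T=\frac12(p\Lambda/2)^{1/r}$. Then $\sum_{\beta\in\mathcal B}\|\beta\|\ge pT/2$ for each $\mathcal B$, and the sum over $\mathcal B$ is at most
$$e^{-pT/2}\Big(\sum_\beta e^{-\|\beta\|}\Big)^p\le2^{rp}e^{-pT/2}.$$
Laplace expansion along these $p$ rows gives
$$\log|\mathcal D_n(a)|\le(C'-c'\Lambda^{1/r})\,n^{r+1},$$
with $C'$ and $c'>0$ independent of $\Lambda$. For large $\Lambda$ this contradicts Lemma~\ref{lm:disc}. Thus Theorem~\ref{th:main} holds for almost every $a$.

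\subsection{General case}
Fix $\theta$, and write $\mu^a$ for the measure attached to $a$. Given any $a$, choose configurations $a'\to a$ covered by the special case. The probability measures $\mu^{a'}$ have uniformly bounded supports, so we may assume that they tend to a measure $\nu$. By a diagonal choice, $\nu$ is also the limit of $\mu_n$ along an admissible sequence whose roots tend to $a$. We must show that $\nu$ vanishes on thin sets. This is a local question, so fix $x^*\in\bC^r$.

\begin{lemma}\label{lm:finite}
There are a ball $B$ about $x^*$ and a finite set $\mathcal G$ of closed curves in $\bC\setminus\{a_i\}$ with the following property. Let $a'$ be close to $a$, and let $x\in B$ be regular for $a'$ with $\kappa(x)>0$. Then each $\ga_j$ is freely homotopic in $\bC\setminus\{a_i'\}$ to a member of $\mathcal G$.
\end{lemma}

\begin{proof}
Summing \eqref{eq:pants} over the pants inside $\ga_j$, and over those outside it, gives $\ell_j\le1+\frac12\sum|\theta_i|$.

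Surround each $a_i$, each zero of $R_{x^*}$, and $\infty$ by two concentric discs $D'\Subset D$, the larger ones having disjoint closures. Let $K\subset\bC$ be the complement of the smaller discs. For $(a',x)$ near $(a,x^*)$, the function $|R_x|$ is bounded below on $K$. Hence $\ga_j\cap K$ has bounded Euclidean length. In particular, only boundedly many components of $\ga_j\cap D$ meet $D'$.

The curve $\ga_j$ has at least two punctures on each side, counting $\infty$, so it does not lie in $\overline D$. Each of these components is therefore a cross-cut of $D$. One of its sides contains no puncture, so we may replace it by an arc of $\pa D$. We obtain a homotopic curve of bounded length in $K$. Such curves fall into finitely many homotopy classes.
\end{proof}

For $\ga\in\mathcal G$, let $D_{\ga,n}(x)$ be the trace of the monodromy of $\psi''=n^2R_x\psi$ along $\ga$, with the poles at $a'$. Let $\Phi_\ga$ be the upper semicontinuous regularization of
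$$\limsup_{n\to\infty}\frac1n\log^+|D_{\ga,n}| .$$
(Growth rates of this kind are studied in \cite{Du}.) The function $\Phi_\ga$ is plurisubharmonic. By Gronwall's inequality, $0\le\Phi_\ga\le C$ on $B$, uniformly in $a'$. Put $\Phi=\sum_{\ga\in\mathcal G}\Phi_\ga$.

Near a regular point of $B$ with $\kappa>0$, Lemma~\ref{lm:finite} and \eqref{eq:Hill} show that $r$ of the summands are $2\pi|\im\ell_1|,\dots,2\pi|\im\ell_r|$. The product $\bigwedge_jdd^c|\im\ell_j|$ is a positive constant times $|d\ell|$ on the sheet. All other terms in the expansion of $(dd^c\Phi)^r$ are non-negative, and $\kappa\le2^r$. Therefore $\mu^{a'}\le C(dd^c\Phi)^r$ on $B$.

Recall the capacity of Bedford and Taylor,
$$\operatorname{Cap}(E)=\sup\Big\{\int_E(dd^cu)^r:\ u\text{ plurisubharmonic in }B,\ 0\le u\le1\Big\}.$$
We have shown that $\mu^{a'}(E)\le C\operatorname{Cap}(E)$, with $C$ independent of $a'$. For open $E\subset B$ this inequality passes to $\nu$. Thin sets are pluripolar, and a pluripolar set relatively compact in $B$ has open neighborhoods of arbitrarily small capacity \cite{BT}. Hence $\nu$ vanishes on thin sets, and Theorem~\ref{th:main} is proved. \qed

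\section{Proof of Theorem~\ref{th:Gaudin}}

The formulas $f=y$, $e=-y\pa^2-\rho\pa$, $h=-2y\pa-\rho$ make $\bC[y]$ into the Verma module $M(-\rho)$. In this model
$$e_if_j+f_ie_j+\tfrac12h_ih_j=L_{ij}+\tfrac12\rho_i\rho_j,$$
and $\mathcal H_n$ is the cokernel of $\sum f_i$ in weight $-\sigma-2n$. By Lemma~\ref{lm:Bethe}, the eigenvalue of $G_i/n^2$ at a Van Vleck point $x$ is $\operatorname{Res}_{a_i}R_x+o(1)$.

Put $w=\sum m_i-2n>0$. The $G_i$ commute with the diagonal action of $\mathfrak{sl}_2$. So the trace of a monomial in the $G_i$ on the singular vectors of weight $w$ in $\bigotimes W(m_i)$ is its trace in weight $w$ minus its trace in weight $w+2$. The same is true for the cokernel of $\sum f_i$ in a product of Verma modules.

Apply the exact sequence $0\to M(-m-2)\to M(m)\to W(m)\to0$ in each factor. It follows that the counting measure of the required spectrum is the sum over $J\subset\{0,\dots,r+1\}$ of $(-1)^{|J|}$ times the counting measure on $\mathcal H_{n_J}$, where
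$$\rho_i=m_i+2\ \ (i\in J),\qquad \rho_i=-m_i\ \ (i\notin J),\qquad n_J=n-\sum_{i\in J}(m_i+1).$$

Define $\kappa_J$ as $\kappa$ was defined, but with the sign of $s(a_i)$ reversed for $i\in J$ and $s(\infty)$ unchanged. Let $c_J=\lim n_J/n$.

If $c_J>0$, the $J$-th sequence is admissible, since the sum of its exponents is $-w-2n_J$. Its differentials are $R_x/c_J^2$. Theorem~\ref{th:main} and rescaling show that its counting measure, divided by $n^r$, tends to the image of $\kappa_J|d\ell|$. If $c_J\le0$, then $\dim\mathcal H_{n_J}=o(n^r)$. In that case also $\kappa_J=0$, because the sum of all the inequalities \eqref{eq:pants} reads $c_J>0$.

It remains to check that $\sum_J(-1)^{|J|}\kappa_J=\chi$ almost everywhere. Note that $(-1)^{|J|}=\prod_i\sgn(-s(a_i))$. For $\ell',\ell''>0$ and real $s\ne\pm\ell'\pm\ell''$,
$$\sum_{s'=\pm\ell',\ s''=\pm\ell''}\sgn(-s')\sgn(-s'')\,\mathbf 1_{s>s'+s''}=\sgn(-s)\,\mathbf 1_{|\ell'-\ell''|<|s|<\ell'+\ell''}.$$
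Apply this identity to the pairs of pants in turn, starting with the innermost ones. The result is $\sgn(-s(\infty))\chi$, which equals $\chi$ because $\Theta<-2$. \qed

\section{Final remarks}

Theorem~\ref{th:main} contains a statement about quadratic differentials alone: for every position of the poles,
$$\int\kappa\,|d\ell|=\frac1{r!}.$$
Our proof of this identity passes through the differential equation. It would be interesting to have a geometric one.

We have not treated multiple roots of $Q$, non-real $\theta_i$, or the range $-2\le\Theta\le-1$. For non-real $\theta_i$ the poles are no longer surrounded by closed trajectories, so the description of the limit must change. We close with a question in higher rank.

\begin{problem}
Does the joint spectrum of the $\mathfrak{sl}_k$ Gaudin model with complex marked points have a limiting distribution when $k\ge3$ and the highest weights grow linearly? If so, is it again locally Lebesgue measure in periods of the spectral curve?
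\end{problem}

\end{document}
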